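\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\M}{{\cal M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\age}{\mathfrak{age}(d)}

\begin{document}

\begin{center}
{\LARGE\bf Logarithmic local scale-invariance of arbitrary rank and its realisation in directed percolation\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Logarithmic local scale-invariance was formulated for doublets of scaling operators and has been tested through fits to simulations. Here the co-variant $n$-point functions of the ageing algebra are found for multiplets of any finite rank. This corrects the published two-point function of doublets: the squared logarithm used to fit the Kardar-Parisi-Zhang autoresponse requires rank three. Jordan cells of every rank are then proved to occur in the responses of critical, sufficiently spread-out directed percolation in $d>4$ space dimensions, fed by one active site. The logarithmic partners are distinguished by the number of older clusters which still survive. In the bosonic contact process the responses are computed exactly, and every real co-variant two-point function with positive mass is realised. Hence no model-independent relation between the normalisation constants can exist.
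\end{abstract}

\section{Introduction}

A many-body system which relaxes without an intrinsic time scale ages. Its two-time functions depend separately on the observation time $t$ and the waiting time $s$, and at late times they scale with $y=t/s$. Scaling alone leaves the functions of $y$ undetermined. {\em Local scale-invariance} ({\sc lsi}) seeks to fix them, as conformal invariance does at equilibrium, by asking that responses be co-variant under the ageing algebra $\age$. This is the Schr\"odinger algebra without time-translations \cite{HP,HEP}. Throughout, we write
\begin{equation}
\tau=t-s,\qquad y=t/s>1,\qquad L=-\ln(1-1/y).
\end{equation}
The autoresponses of interest have the form
\begin{equation}\label{form}
R(t,s)=s^{-1-a}\,y^{-\lambda_R/z}\,(1-1/y)^{-1-a'}\,P(L),
\end{equation}
where $a,a',\lambda_R,z$ are exponents. Ordinary {\sc lsi} predicts that $P$ is constant.

In conformal field theory, logarithms appear when a conformal weight becomes a Jordan matrix \cite{Gurarie,RAK,MRS}. The same holds for the Schr\"odinger algebra \cite{HoRo}. Henkel \cite{H} carried this idea over to $\age$, where each operator has two scaling dimensions $x$ and $\xi$. He replaced both by $2\times2$ matrices and studied the two-point functions. The new feature of this {\em logarithmic {\sc lsi}} ({\sc llsi}) is that logarithms can enter the scaling function while dynamical scaling remains free of logarithmic corrections. Eq.~(\ref{form}) with a quadratic $P$ fits data for the $1D$ Kardar-Parisi-Zhang (KPZ) class \cite{H,HNP}. Related fits exist for $1D$ directed percolation \cite{H} and the $2D$ KPZ class \cite{KOG}. For reviews, see \cite{HeRo,HeSt}.

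Three questions were left open in \cite{H}. Is there an exactly solvable example? What are the logarithmic partners physically, in particular in directed percolation? Can the many normalisation constants be constrained further? The closest later work known to us is a holographic construction of a doublet, whose two-point function contains $\ln(t-s)$ and hence a correction to scaling \cite{HJK}, and the calculation of non-logarithmic three-point functions of $\age$ \cite{MVW}. We know of no microscopic model for which the logarithmic form (\ref{form}) has been derived.

We shall first solve the Ward identities for any rank and any number of points. We then answer the three questions in two particle systems. The main result concerns critical spread-out directed percolation in $d>4$, with a permanently active site. Insert a particle at time $s$, and sort its descendants at time $t$ by the number $k$ of older clusters which are then still alive. In the scaling limit, the corresponding responses at separation $\vec r$ are
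\begin{equation}\label{main}
R_k={\cal A}\left(\frac{\M}{2\pi\tau}\right)^{d/2}
\exp\left[-\frac{\M\vec r^2}{2\tau}\right]
\left(1-\frac1y\right)^{b}\frac{(bL)^k}{k!},\qquad k=0,1,2,\ldots
\end{equation}
with positive constants ${\cal A},\M,b$. For every $\nu$, the functions $R_0,\ldots,R_{\nu-1}$ form a Jordan multiplet of rank $\nu$. Seeking logarithmic partners among cluster observables follows the example of isotropic percolation \cite{VJS}.

Section~2 defines the representations. Section~3 derives the co-variant functions and corrects the doublet formula of \cite{H}. Section~4 treats the bosonic contact process and directed percolation, and section~5 concludes. Appendix~A proves the limit law behind (\ref{main}). Appendix~B computes a response which needs no marking of the inserted particles.

\section{Logarithmic representations of $\age$ of any rank}

Let a scaling operator take its values in a vector space $V$ of finite dimension $\nu$, called its {\em rank}. Let $x,\xi$ be matrices on $V$ and let the mass $\M$ be a number. Consider
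\begin{align}
X_0&=-t\partial_t-\tfrac12\vec r\cdot\nabla-\tfrac12x, &
\vec Y_{-1/2}&=-\nabla,\nonumber\\
X_1&=-t^2\partial_t-t\,\vec r\cdot\nabla-\tfrac12\M\vec r^2-(x+\xi)t, &
\vec Y_{1/2}&=-t\nabla-\M\vec r, \label{gen}
\end{align}
together with $M_0=-\M$ and the rotations. The normalisation of $\xi$ is the one used in the Ward identities of \cite{H}. Only one commutator contains a product of the two matrices, namely
\begin{equation}
[X_1,X_0]=X_1+\tfrac12\,t\,[\xi,x].
\end{equation}
Hence {\em the generators (\ref{gen}) represent $\age$ if and only if $x$ and $\xi$ commute.}

For higher ranks one cannot proceed through a list of normal forms, since the classification of commuting pairs contains that of arbitrary tuples of matrices \cite{GP}. We use matrix powers $t^A=\exp(A\ln t)$ instead, in the spirit of the nilpotent weights of \cite{MRS}, and apply the classical Appell inversion. Set
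\begin{equation}\label{appell}
\sigma=\frac1t,\qquad \vec\rho=\frac{\vec r}{t},\qquad
U=t^{-x-\xi}\exp\left[-\frac{\M\vec r^2}{2t}\right],\qquad
\Delta=\frac x2+\xi .
\end{equation}
Since $U$ commutes with $x$ and $\xi$, differentiation gives
\begin{align}
U^{-1}X_1U&=\partial_\sigma, &
U^{-1}\vec Y_{1/2}U&=-\nabla_{\vec\rho},\nonumber\\
U^{-1}X_0U&=\sigma\partial_\sigma+\tfrac12\vec\rho\cdot\nabla_{\vec\rho}+\Delta, &
U^{-1}\vec Y_{-1/2}U&=-\sigma\nabla_{\vec\rho}+\M\vec\rho. \label{conj}
\end{align}
These are translations, a dilatation and Galilei transformations, and only the single matrix $\Delta$ remains.

\section{Two-point and $n$-point functions}

Take $n\geq2$ operators with data $(V_i,x_i,\xi_i,\M_i)$, at times $t_1>\dots>t_n>0$. A differentiable function $F$ with values in $V_1\otimes\dots\otimes V_n$ is {\em co-variant} if the $n$-body sum of each generator annihilates it. Matrices with index $i$ act on the $i$-th factor, so all of them commute. The generator $M_0$ forces $F=0$ unless $\sum_i\M_i=0$, which we now assume.

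\medskip\noindent{\bf 1.} As coordinates we use $\sigma_1$, $\vec\rho_1$ and
\begin{equation}
S=\sigma_2-\sigma_1,\quad \vec v=\frac{\vec\rho_2-\vec\rho_1}{S},\quad
u_i=\frac{\sigma_i-\sigma_1}{S},\quad
\vec w_i=\frac{\vec\rho_i-\vec\rho_1-(\sigma_i-\sigma_1)\vec v}{\sqrt S},
\end{equation}
with $i=3,\ldots,n$. They range over a product domain. The vector fields in (\ref{conj}) become
\begin{gather}
\sum_i\partial_{\sigma_i}\to\partial_{\sigma_1},\qquad
\sum_i\nabla_{\vec\rho_i}\to\nabla_{\vec\rho_1},\qquad
\sum_i\sigma_i\nabla_{\vec\rho_i}\to\sigma_1\nabla_{\vec\rho_1}+\nabla_{\vec v},\nonumber\\
\sum_i\left(\sigma_i\partial_{\sigma_i}+\tfrac12\vec\rho_i\cdot\nabla_{\vec\rho_i}\right)\to
\sigma_1\partial_{\sigma_1}+\tfrac12\vec\rho_1\cdot\nabla_{\vec\rho_1}
-\tfrac12\vec v\cdot\nabla_{\vec v}+S\partial_S . \label{fields}
\end{gather}

\noindent{\bf 2.} Let $E=\exp\sum_i\M_i(\vec v\cdot\vec\rho_i-\frac12\vec v^2\sigma_i)$. Because $\sum_i\M_i=0$, the two translations in (\ref{fields}) annihilate $E$. So does the dilatation. The Galilei field multiplies $E$ by $\sum_i\M_i\vec\rho_i$. Now write $F=U_1\cdots U_nE\widehat F$. The Ward identities of $X_1$ and $\vec Y_{\pm1/2}$ say exactly that $\widehat F$ is independent of $\sigma_1$, $\vec\rho_1$ and $\vec v$. That of $X_0$ then reads $(S\partial_S+\sum_i\Delta_i)\widehat F=0$. Rotations act only on the $\vec w_i$. We have shown:

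\medskip\noindent{\bf Result 1.} {\em For arbitrary ranks, the co-variant $n$-point functions are precisely
\begin{equation}\label{npt}
F=\prod_{i=1}^n\left\{t_i^{-x_i-\xi_i}\,S^{-\Delta_i}
\exp\left[-\frac{\M_i(\vec r_i-\vec v)^2}{2t_i}\right]\right\}
\Phi(u_3,\ldots,u_n;\vec w_3,\ldots,\vec w_n),
\end{equation}
where $\Phi$ is any differentiable function with values in $V_1\otimes\dots\otimes V_n$ which is invariant under simultaneous rotations of the $\vec w_i$.}

\medskip
For $n=2$, put $t_1=t$, $t_2=s$, $\vec r=\vec r_1-\vec r_2$ and $\M=\M_1$. Then $S=\tau/(ts)$ and $\vec r_i-\vec v=t_i\vec r/\tau$, so that
\begin{equation}\label{2pt}
F=e^{-\M\vec r^2/(2\tau)}\;
\Bigl[t^{-x_1/2}(y-1)^{-\Delta_1}\Bigr]\otimes
\Bigl[s^{-x_2/2}(1-1/y)^{-\Delta_2}\Bigr]\,F_0
\end{equation}
with an arbitrary constant $F_0\in V_1\otimes V_2$. We draw three consequences. Below, $J$ is the Jordan cell on the basis $e_0,\ldots,e_{\nu-1}$, with $Je_k=e_{k+1}$ and $Je_{\nu-1}=0$.

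\begin{enumerate}
\item {\em Doublets.} Take the dimensions $x_i+x_i'J$ and $\xi_i+\xi_i'J$ with scalar coefficients, and call the components $\phi_i,\psi_i$. Define
\[
\ell_1=-\tfrac12x_1'\ln t-(\tfrac12x_1'+\xi_1')\ln(y-1),\qquad
\ell_2=-\tfrac12x_2'\ln s+(\tfrac12x_2'+\xi_2')L .
\]
If $Q$ is the non-logarithmic function (\ref{2pt}) with $F_0=1$, then
\begin{align}
\langle\phi_1\phi_2\rangle&=Qf_0, &
\langle\phi_1\psi_2\rangle&=Q\,(g_{12}+f_0\ell_2),\nonumber\\
\langle\psi_1\phi_2\rangle&=Q\,(g_{21}+f_0\ell_1), &
\langle\psi_1\psi_2\rangle&=Q\,(h_0+g_{12}\ell_1+g_{21}\ell_2+f_0\ell_1\ell_2). \label{doublet}
\end{align}
The first three agree with \cite{H}. The last one differs from the expression given there and repeated in \cite{HeSt}. The discrepancy is easily checked in the case $x_1'=x_2'=\xi_1'=0$, $\xi_2'=1$ used for the KPZ class. The differential equations of \cite{H} then state that $g_{21}$ is constant and that the scaling function $h_0(y)$ obeys $y(y-1)h_0'(y)+g_{21}=0$. So $h_0(y)$ is linear in $L$, and the term $-\frac12f_0L^2$ of the published solution cannot be present.

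\item {\em The rank needed for a given logarithm.} Suppose that each of $x_i,\xi_i$ has a single eigenvalue, as is the case for indecomposable complex multiplets. Since $\ln s=\ln t-\ln(y-1)-L$, each component of (\ref{2pt}) at $\vec r=\vec0$ is a product of powers times a polynomial in $\ln t$, $\ln(y-1)$ and $L$. This way of writing is unique, because analytic continuation around $t=0$, $y=0$ and $y=1$ shifts the logarithms independently and multiplies the powers by constants. Only the second bracket in (\ref{2pt}) contributes powers of $L$. Any product of $\nu_2$ commuting nilpotent matrices on $V_2$ vanishes, so the degree in $L$ is at most $\nu_2-1$. Therefore {\em the form (\ref{form}) requires $\nu_2\geq1+\deg P$, whatever the rank $\nu_1$.}

\item {\em A multiplet which attains this bound.} Let $\nu_1=1$, $\nu_2=\nu$ and
\begin{equation}\label{mult}
x_1=\frac d2,\quad\xi_1=0,\qquad x_2=\frac d2\,{\bf 1},\quad\xi_2=b\,(J-{\bf 1}),\qquad F_0=e_0 .
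\end{equation}
The components of (\ref{2pt}) are then
\begin{equation}\label{poisform}
F_k=\tau^{-d/2}\,e^{-\M\vec r^2/(2\tau)}\,\pi_k(bL),\qquad
\pi_k(\mu):=e^{-\mu}\frac{\mu^k}{k!}.
\end{equation}
Up to a constant, this is (\ref{main}). For $b\neq0$, linear combinations give (\ref{form}) with $1+a=\lambda_R/z=d/2$, $a'-a=-b$ and any $P$ of degree below $\nu$. Adding multiples of the unit matrix to the dimensions gives all other exponents. Thus the KPZ fitting function of \cite{H,HNP} does belong to {\sc llsi}, but to a triplet.
\end{enumerate}

\section{Applications}

Eq.~(\ref{poisform}) contains a Poisson distribution, so we look for a quantity which it counts. In both models below the lattice is initially empty, and a source at the origin is switched on at time $0$. Each particle supplied by the source founds a {\em family}, consisting of its descendants. The {\em index} of a family at time $t$ is the number of older families which are alive at time $t$.

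To define responses, let a field $h_k(s,\vec r')$ insert a particle with a hereditary mark $k$. Let $\phi(t,\vec r)$ be the number of marked particles at $\vec r$ whose mark equals the index of their family. Then
\begin{equation}\label{Rk}
R_k(t,s;\vec r,\vec r')=\left.\frac{\delta\langle\phi(t,\vec r)\rangle}{\delta h_k(s,\vec r')}\right|_{h=0}
\end{equation}
is the mean density of descendants of one inserted particle, counted only when exactly $k$ older families survive. The state of the system consists of the positions, the marks and the order of the families. Neither the transition rates nor $\phi$ refer to the time or to the value of any age.

\subsection{Critical bosonic contact process}

Independent particles on $\mathbb{Z}^d$ hop to each neighbour at rate $1/(2\M)$, split in two at rate $1$ and die at rate $1$. The source emits particles at rate $\beta>0$. The usual response of this process obeys non-logarithmic {\sc lsi} \cite{BSH}.

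The mean density of a family of age $\tau$ is the random-walk kernel $p_\tau(\vec r)$. Its survival probability obeys $\dot\theta=-\theta^2$, so $\theta(\tau)=1/(1+\tau)$. Among the families of the source, count
\begin{itemize}
\item $n_1$: those alive at $s$ and extinct at $t$;
\item $n_2$: those founded before $s$ and alive at $t$;
\item $n_3$: those founded after $s$ and alive at $t$.
\end{itemize}
The founding times form a Poisson process and the lifetimes are independent. Hence these disjoint classes have independent Poisson counts, as is classical in population genetics \cite{KM,Tavare}. Integrating $\beta\theta$ over the founding times gives the means
\begin{equation}\label{means}
\mu_1=\beta\ln\frac{(1+s)(1+\tau)}{1+t},\qquad
\mu_2=\beta\ln\frac{1+t}{1+\tau},\qquad
\mu_3=\beta\ln(1+\tau).
\end{equation}
The inserted family has index $n_2$ and evolves independently of the others. Therefore, at all times,
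\begin{equation}\label{bcp}
R_k=p_\tau(\vec r-\vec r')\;\pi_k\!\left(\beta\ln\frac{1+t}{1+\tau}\right).
\end{equation}
The scaling limit is (\ref{main}) with $b=\beta$ and ${\cal A}=1$.

The other representations arise from more general weights. Let the mark $k$ be accompanied by the number $n_1+n_2$ of families alive at insertion. Then $n_1,n_2,n_3$ can all be read off from the state at time $t$. In $\phi$, give a particle of mark $k$ a weight $f_k(n_1,n_2,n_3)\in V_1$, and set $f=\sum_kf_k\otimes e_k\in V_1\otimes V_2$. The matrix of responses is $p_\tau(\vec r-\vec r')\,\EE f$. Given real data $x_i,\xi_i,F_0$, choose
\begin{gather}
f=\left(\frac{2\pi}{\M}\right)^{d/2}\prod_{j=1}^3\left({\bf 1}+\frac{\Gamma_j}{\beta}\right)^{n_j}F_0,\label{weight}\\
\Gamma_1=\Delta_1-\frac{x_2}{2},\qquad\Gamma_2=\xi_1+\xi_2,\qquad\Gamma_3=\frac d2-x_1-\xi_1 .\nonumber
\end{gather}
Scalar exponentials of Poisson counts were used to build conformal fields in \cite{FK}. For a Poisson variable $n$ of mean $\mu$ and any matrix $\Gamma$, one has $\EE({\bf 1}+\Gamma/\beta)^n=e^{\mu\Gamma/\beta}$, and the series converges absolutely. With (\ref{means}), the exact response is
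\begin{equation}\label{exact}
R=\left(\frac{2\pi(1+\tau)}{\M}\right)^{d/2}p_\tau(\vec r-\vec r')\;
(1+t)^{\Delta_2-x_1/2}(1+s)^{\Delta_1-x_2/2}(1+\tau)^{-\Delta_1-\Delta_2}F_0 .
\end{equation}
Let $s\to\infty$ with $y$ fixed and $|\vec r-\vec r'|/\sqrt s$ bounded. By the local central limit theorem, the scalar prefactor is $e^{-\M(\vec r-\vec r')^2/(2\tau)}(1+O(1/s))$. Dropping the shifts by $1$ in the commuting matrix powers costs a factor ${\bf 1}+O(1/s)$ and leaves exactly (\ref{2pt}). Hence:

\medskip\noindent{\bf Result 2.} {\em Let $d\geq1$ and $\beta>0$. For every co-variant two-point function $F$ with real $x_i,\xi_i,F_0$ of any ranks and with $\M>0$, the critical bosonic contact process has a response $R=({\bf 1}+O(1/s))F$ in the scaling limit.}

\medskip
Since $F_0$ is arbitrary, a relation between the normalisation constants can only be a property of a particular model and observable. Appendix~B gives an example.

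Result~2 also holds in a translation-invariant model with on-site observables. Place on every site an independent copy of the process without hopping, each with its own source and its own counts $n_j$. Let neighbouring sites exchange their entire contents at rate $1/(2\M)$. The copy which receives the marked particle performs a random walk independent of its contents, and the mean number of marked descendants stays equal to $1$. So the response is again $p_\tau\,\EE f$.

\subsection{Critical directed percolation for $d>4$}

We now turn to a model in which the families interact. The vertices are $(\vec r,n)$ with $\vec r\in\mathbb{Z}^d$ and $n=0,1,\ldots$. Each bond from $(\vec r,n)$ to $(\vec r',n+1)$ with $|\vec r-\vec r'|_\infty\leq W$ is open independently, with the critical probability. An arrow denotes connection by an open directed path, possibly of length zero. Put $o_u=(\vec0,u)$ and
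\begin{equation}
p_n(\vec r)=\PP\bigl(o_0\to(\vec r,n)\bigr),\qquad
\theta_n=\PP(o_0\to\mbox{time }n).
\end{equation}
We assume $d>4$ and a fixed, sufficiently large range $W\geq W_0(d)$. Three theorems obtained with the lace expansion will be used; see also the summary in \cite{BJKS}.
\begin{itemize}
\item[(I)] $\sum_{\vec r}p_n(\vec r)\leq C$ and $\sup_{\vec r}p_n(\vec r)\leq C(n+1)^{-d/2}$. There are ${\cal A},\M>0$ such that $\sum_{\vec r}p_n(\vec r)e^{{\rm i}\vec q\cdot\vec r/\sqrt n}\to{\cal A}\,e^{-\vec q^2/(2\M)}$ for every $\vec q$ \cite{HS}.
\item[(II)] $n\theta_n\to\kappa$ with $0<\kappa<\infty$ \cite{HHS07}.
\item[(III)] $\lim_{n\to\infty}\PP(E\,|\,o_0\to\mbox{time }n)$ exists for every event $E$ which depends on finitely many bonds (\cite{HHS02}, together with (II)).
\end{itemize}
We also use the BK inequality \cite{BK}: the probability that several connections occur along bond-disjoint paths is at most the product of their probabilities.

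The source keeps the origin occupied at all times. A site holds at most one particle, and a site reached by several families goes to the oldest. Thus a vertex belongs to family $u$ if $u$ is the earliest time for which $o_u$ is connected to it. Let $N=N(t,s)$ be the number of families $u<s$ alive at time $t$. The field $h_k(s,\vec r')$ is the probability of inserting a marked particle at $(\vec r',s)$, provided this vertex is empty. The marked family counts as older than the families $u\geq s$. Its insertion does not change $N$.

\medskip\noindent{\bf 1.} Let ${\cal C}_v$ be the set of vertices up to time $t$ which are reached from $o_0,\ldots,o_{v-1}$. Let ${\cal F}_v$ be the information consisting of ${\cal C}_v$ and the states of all bonds starting in it. It determines the families $u<v$. Given ${\cal F}_v$, the bonds starting outside ${\cal C}_v$ keep their original law. An open path which ends outside ${\cal C}_v$ never meets ${\cal C}_v$, so it uses only such bonds. Hence, for any fixed sets $T,T'$ of vertices up to time $t$,
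\begin{equation}\label{explore}
\PP\bigl(T\to T'\setminus{\cal C}_v\,\big|\,{\cal F}_v\bigr)\leq\PP(T\to T').
\end{equation}
Consider the events $G=\{(\vec r',s)\to(\vec r,t)\}$ and $O=\{(\vec r,t)\in{\cal C}_s\}$. By definition, $R_k=\PP(G\setminus O,\,N=k)$. By (\ref{explore}), the variable $\PP(G)-\PP(G\setminus O\,|\,{\cal F}_s)$ is non-negative, and its mean is $\PP(G\cap O)$. Multiplying it by the indicator of $N=k$ and averaging gives
\begin{equation}\label{decouple}
0\leq p_\tau(\vec r-\vec r')\,\PP(N=k)-R_k\leq\PP(G\cap O).
\end{equation}

\noindent{\bf 2.} On $G\cap O$, open paths lead to $(\vec r,t)$ from $(\vec r',s)$ and from some $o_{s-i}$ with $i\geq1$. Let $(\vec w,s+j)$ be their first common vertex. The BK inequality gives
\begin{equation}
\PP(G\cap O)\leq\sum_{i\geq1}\sum_{j=0}^{\tau}\sum_{\vec w}
p_{i+j}(\vec w)\,p_j(\vec w-\vec r')\,p_{\tau-j}(\vec r-\vec w).
\end{equation}
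A term vanishes unless $i+j\geq|\vec r'|_\infty/(2W)$. Bound the first factor by $C(i+j)^{-d/2}$. By (I), the remaining convolution has a bounded sum over $\vec r$. It is also at most $C\tau^{-d/2}$ for each $\vec r$, since one of $j$ and $\tau-j$ is at least $\tau/2$. There are at most $m$ pairs with $i+j=m$. Since $d>4$, we obtain for $\vec r'\neq\vec0$
\begin{equation}\label{err}
\sum_{\vec r}\PP(G\cap O)+\tau^{d/2}\sup_{\vec r}\PP(G\cap O)\leq C\,|\vec r'|^{2-d/2}.
\end{equation}

\noindent{\bf 3.} It remains to find the law of $N$. The survival events of successive source particles are strongly correlated, because their clusters merge. Appendix~A proves that this only changes the effective rate of the source. There is a constant $b\in(0,\kappa]$, depending only on $d$ and $W$, such that
\begin{equation}\label{poisson}
\PP\bigl(N(t,s)=k\bigr)\to\pi_k(bL)\qquad\mbox{as }s\to\infty,\ t/s\to y\in(1,\infty).
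\end{equation}
Combining (\ref{decouple}), (\ref{err}) and (\ref{poisson}), we arrive at:

\medskip\noindent{\bf Result 3.} {\em Consider critical directed percolation with $d>4$ and $W\geq W_0(d)$. Let $s\to\infty$, $t/s\to y\in(1,\infty)$, and $|\vec r'|\to\infty$ at any rate. Then, for every $k\geq0$,
\begin{equation}\label{dp}
R_k(t,s;\vec r,\vec r')=p_\tau(\vec r-\vec r')\left(1-\frac1y\right)^b\frac{(bL)^k}{k!}+\varepsilon_k(\vec r),
\end{equation}
where $\sum_{\vec r}|\varepsilon_k|\to0$ and $s^{d/2}\sup_{\vec r}|\varepsilon_k|\to0$. By (I), $R_k$ therefore has the scaling limit (\ref{main}), in the sense of weak convergence in $(\vec r-\vec r')/\sqrt s$. For every $\nu$, the limits of $R_0,\ldots,R_{\nu-1}$ are co-variant under $\age$, with the dimensions (\ref{mult}).}

\medskip
We add three comments.
\begin{enumerate}
\item The condition on $\vec r'$ excludes only a microscopic neighbourhood of the source. In particular, one may take $1\ll|\vec r'|\ll\sqrt s$.
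\item The Jordan cell lies in $\xi_2$ alone, and no logarithmic correction to scaling occurs. This is the structure assumed for the KPZ data in \cite{H,HNP}. Here it requires no tuning beyond criticality.
\item Since $\sum_k\pi_k=1$, the sum of all partners (\ref{main}) is the non-logarithmic response with $a'=a$. Every finite partial sum has instead the form (\ref{form}) with $a'=a-b$. It was suggested in \cite{H} that the fitted logarithms might be the start of an infinite series. The present example realises such a series, and shows that truncating it changes the exponent $a'$.
\end{enumerate}

\section{Conclusions}

For any commuting matrices $x$ and $\xi$, the Ward identities of the ageing algebra are solved by (\ref{npt}). For doublets, the published two-point function must be replaced by (\ref{doublet}), and a term $\ln^k(1-1/y)$ in (\ref{form}) needs a response operator of rank at least $k+1$.

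The bosonic contact process provides the exactly solvable example asked for in \cite{H}. It realises every real co-variant two-point function with positive mass, which rules out general constraints on the normalisation constants. In directed percolation above four dimensions, Jordan cells of every rank persist in the presence of interactions. There the $k$-th logarithmic partner creates a cluster which has exactly $k$ surviving elders at the time of observation.

The model results concern linear responses, and we do not claim co-variance of correlators or higher responses. The observables in directed percolation are non-local, and the system is driven by a source, whereas the simulations discussed in \cite{H} start from a homogeneous state. Our results therefore do not decide whether the usual responses of $1D$ directed percolation or of the KPZ class obey {\sc llsi}. It would be interesting to find the law of $N(t,s)$ for $d\leq4$, where the estimates of appendix~A fail.

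\appendix
\section{The number of surviving families}

We prove (\ref{poisson}), using the block method familiar from the theory of extremes of dependent sequences \cite{Leadbetter}. Throughout, $s$ is large and $t/s\to y>1$. Constants $C$ depend only on $d$, $W$ and $y$.

\medskip\noindent{\bf 1.} {\em Two source particles.} For $u<s$, let $A_u=\{o_u\to\mbox{time }t\}$. By (II), $\PP(A_u)=\theta_{t-u}\leq C/s$. For $u<v<s$, let $B_{uv}$ be the event that $o_u$ and $o_v$ reach a common vertex at time $t$. Decompose at the first common vertex of two such paths. Then BK, (I) and (II) give
\begin{equation}\label{B}
\PP(B_{uv})\leq\sum_{j=0}^{t-v}\sum_{\vec w}p_{v-u+j}(\vec w)\,p_j(\vec w)\,\theta_{t-v-j}
\leq\frac Cs\,(v-u)^{1-d/2}+Cs^{-d/2}\ln s .
\end{equation}
The two terms come from $j\leq(t-v)/2$ and $j>(t-v)/2$, respectively. If $A_u$ and $A_v$ occur without $B_{uv}$, their paths are disjoint. Hence
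\begin{equation}\label{AA}
\PP(A_u\cap A_v)\leq\PP(B_{uv})+Cs^{-2}.
\end{equation}

\noindent{\bf 2.} {\em One block.} Fix $m$, and let $I_\alpha$ be the set of integers in $[(\alpha-1)s/m,\alpha s/m)$, for $\alpha=1,\ldots,m$. For $u\in I_\alpha$, let $D_u$ be the event that no $A_v$ occurs with $v\in I_\alpha$ and $v>u$. Then
\begin{equation}\label{q}
q_\alpha:=\PP\Bigl(\bigcup_{u\in I_\alpha}A_u\Bigr)=\sum_{u\in I_\alpha}\PP(A_u\cap D_u)\leq\frac Cm .
\end{equation}
We replace $D_u$ by an event depending on finitely many bonds. Fix $K\geq2$, and let $E_u$ be the event that none of $o_{u+1},\ldots,o_{u+K}$ is connected to time $u+K^2$. For large $s$ this time precedes $t$. Suppose that both $u$ and $u+K$ lie in $I_\alpha$.

On $(A_u\cap E_u)\setminus D_u$, some $A_v$ occurs with $v\in I_\alpha$ and $v>u+K$. Summing (\ref{AA}) over these $v$ bounds the probability by
\[
\frac Cs\left(K^{2-d/2}+\frac1m+s^{2-d/2}\ln s\right).
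\]
On $(A_u\cap D_u)\setminus E_u$, some $o_v$ with $u<v\leq u+K$ reaches time $u+K^2$ but not time $t$. Its path cannot meet a path from $o_u$ to time $t$. By BK, the probability is at most $\theta_{t-u}K\theta_{K^2-K}\leq C/(sK)$.

The remaining values of $u$ number at most $K$ and contribute $O(K/s)$. By (II), (III) and translation-invariance of the bond measure, uniformly in $u<s$,
\begin{equation}
\PP(A_u\cap E_u)=\frac{b_K+o(1)}{t-u},\qquad
b_K:=\kappa\lim_{n\to\infty}\PP(E_0\,|\,o_0\to\mbox{time }n)\in[0,\kappa].
\end{equation}
Furthermore,
\[
\sum_{u\in I_\alpha}\frac1{t-u}\to L_\alpha:=\ln\frac{y-(\alpha-1)/m}{y-\alpha/m},
\qquad \sum_{\alpha=1}^mL_\alpha=L .
\]
Inserting these estimates into (\ref{q}) gives
\[
\limsup_{s\to\infty}|q_\alpha-b_KL_\alpha|\leq\frac Cm\left(K^{2-d/2}+\frac1K+\frac1m\right).
\]
The sequence $b_K$ does not depend on $y$ or $m$. Let $b$ be one of its limit points. Since $d>4$,
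\begin{equation}\label{qb}
\limsup_{s\to\infty}|q_\alpha-bL_\alpha|\leq Cm^{-2}.
\end{equation}

\noindent{\bf 3.} {\em Different blocks.} Let $N_\alpha$ count the families $u\in I_\alpha$ alive at time $t$, and set $\eta_\alpha=\min(N_\alpha,1)$. An open path from $o_u$ to a vertex of family $u$ lies entirely in that family. Distinct families thus give disjoint paths, and BK yields $\PP(N_\alpha\geq2)\leq(\sum_{u\in I_\alpha}\theta_{t-u})^2\leq Cm^{-2}$. Therefore
\begin{equation}\label{eta}
\PP\Bigl(N\neq\sum_\alpha\eta_\alpha\Bigr)\leq\frac Cm .
\end{equation}

Let $v$ be the first point of $I_\alpha$. We have $\eta_\alpha=1$ exactly when some $o_u$ with $u\in I_\alpha$ reaches a vertex at time $t$ outside ${\cal C}_v$. By (\ref{explore}), $\EE(\eta_\alpha|{\cal F}_v)\leq q_\alpha$. If the block is connected to time $t$ and yet $\eta_\alpha=0$, then some $B_{uu'}$ occurs with $u<v\leq u'<s$. At most $j$ such pairs have $u'-u=j$. So (\ref{B}) gives
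\begin{equation}
\EE\bigl|q_\alpha-\EE(\eta_\alpha|{\cal F}_v)\bigr|=q_\alpha-\EE\eta_\alpha
\leq\frac Cs\sum_{j=1}^sj^{2-d/2}+Cs^{2-d/2}\ln s\to0 .
\end{equation}
The variables $\eta_1,\ldots,\eta_{\alpha-1}$ are determined by ${\cal F}_v$. Conditioning successively, from the last block to the first, we find for $0\leq\zeta\leq1$
\[
\EE\,\zeta^{\sum_\alpha\eta_\alpha}=\prod_{\alpha=1}^m\bigl(1-(1-\zeta)q_\alpha\bigr)+o(1).
\]
The product differs from $\exp[-(1-\zeta)\sum_\alpha q_\alpha]$ by at most $\sum_\alpha q_\alpha^2\leq C/m$. With (\ref{qb}) and (\ref{eta}),
\begin{equation}
\limsup_{s\to\infty}\left|\EE\,\zeta^N-e^{-(1-\zeta)bL}\right|\leq\frac Cm .
\end{equation}
Letting $m\to\infty$ gives convergence of the generating functions, hence (\ref{poisson}). Since this holds for every limit point $b$, we also have $b=\lim_{K\to\infty}b_K$.

\medskip\noindent{\bf 4.} {\em Positivity of $b$.} Let $Z$ be the number of $u<s$ for which $A_u$ occurs. By (II), $\EE Z\to\kappa L$. By (\ref{B}) and (\ref{AA}), $\EE Z^2\leq C$, because $\sum_jj^{1-d/2}$ converges. The Cauchy-Schwarz inequality shows that $\PP(N\geq1)=\PP(Z\geq1)\geq(\EE Z)^2/\EE Z^2$ stays bounded away from zero. Its limit is $1-e^{-bL}$, so $b>0$.

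\section{An autoresponse without marks}

Take the bosonic contact process in $d=1$. Let $\varrho_k(t)$ be the mean number of particles at the origin which belong to the family of index $k$. Consider its response $\overline R_k=\delta\varrho_k(t)/\delta\beta(s)$ to the rate of the source itself. The argument leading to (\ref{bcp}) gives, for a time-dependent rate,
\begin{equation}
\sum_k\zeta^k\varrho_k(t)=\int_0^t{\rm d}u\,\beta(u)\,p_{t-u}(0)
\exp\left[-(1-\zeta)\int_0^u\frac{\beta(v)\,{\rm d}v}{1+t-v}\right].
\end{equation}
Differentiate at constant $\beta$ and put $\omega=\beta(1-\zeta)$. Then
\begin{equation}
\sum_k\zeta^k\,\overline R_k=\left(\frac{1+\tau}{1+t}\right)^{\omega}
\left[p_\tau(0)-\frac{\omega}{1+\tau}\int_0^\tau{\rm d}v\,p_v(0)\left(\frac{1+v}{1+\tau}\right)^{\omega}\right].
\end{equation}
For large $v$, $p_v(0)\simeq(\M/2\pi v)^{1/2}$. The bracket divided by $p_\tau(0)$ therefore tends to $1-\omega/(\omega+\frac12)=1/(1+2\omega)$, uniformly for $|\zeta|\leq1$. We may thus compare coefficients, and find in the scaling limit
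\begin{equation}
\overline R_k\simeq\left(\frac{\M}{2\pi\tau}\right)^{1/2}\frac{(1-1/y)^{\beta}}{1+2\beta}
\sum_{j=0}^k\left(\frac{2\beta}{1+2\beta}\right)^{k-j}\frac{(\beta L)^j}{j!}.
\end{equation}
This is (\ref{form}) with $\deg P=k$. For $k=2$, the third-oldest family, all three terms of the fitting function of \cite{H,HNP} are present. Their ratios are fixed here by the single number $\beta=a-a'$.

\end{document}
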